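\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}

\newcommand{\id}{\mathord{\mathrm{id}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cred}[1]{C^*_r(#1)}
\def\fA{\mathcal{A}}
\def\fD{\mathcal{D}}
\def\fE{\mathcal{E}}
\def\fO{\mathcal{O}}
\def\fP{\mathcal{P}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\H{\mathbb{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
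\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\title[Fusion rules, $C^*$-simplicity and the amenable radical]{Fusion rules, $C^*$-simplicity and the amenable radical \\ of discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a criterion for $C^*$-simplicity of a unimodular discrete quantum group which involves only its fusion rules and the dimensions of its irreducible corepresentations. For classical groups the criterion is necessary and sufficient. It holds whenever the characters satisfy $\sup_{v\neq 1}\|\chi_v\|/\dim v<1$. In particular, every compact quantum group of Kac type which is monoidally equivalent to a $q$-deformation, $q\neq 1$, of a compact semisimple Lie group has a simple reduced $C^*$-algebra. The same method shows that, for any unimodular discrete quantum group, all traces are supported on an amenable quantum subgroup which is normal at the level of fusion rules. This subgroup need not be normal: we construct a unimodular discrete quantum group with trivial amenable radical and more than one trace.
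\end{abstract}

\maketitle

\section{Introduction}

Powers showed in \cite{P75}, by averaging over inner automorphisms, that the reduced $C^*$-algebra of a non-abelian free group is simple and has a unique trace. Both properties are now well understood for all discrete groups. A group is $C^*$-simple exactly when it acts freely on its Furstenberg boundary \cite{KK17,BKKO17}, and exactly when Powers' averaging can be carried out \cite{H16,K20}. Moreover every trace on the reduced $C^*$-algebra is supported on the amenable radical, so that the trace is unique exactly when this radical is trivial \cite{BKKO17}.

\bigskip

For discrete quantum groups, $C^*$-simplicity was first established one family at a time. Banica treated the free unitary quantum groups \cite{B97}, Vaes and Vergnioux a range of free orthogonal ones \cite{VV07}, Brannan the quantum automorphism groups of $C^*$-algebras of dimension at least $8$ \cite{Br13}, and Lemeux free wreath products by $S_N^+$ with $N\geq 8$ \cite{L14}. These proofs rest on norm estimates tailored to each family.

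A general theory began with the noncommutative Furstenberg boundary of Kalantar, Kasprzak, Skalski and Vergnioux \cite{KKSV22}. In the unimodular case, faithfulness of the action on this boundary is equivalent to uniqueness of the trace \cite{KKSV22,ASK24}. Anderson-Sackaney and Vergnioux then introduced a quantum Powers averaging property (PAP), and proved that it follows from the existence of a strongly $C^*$-faithful boundary action \cite{AV24}. To use these results one has to find a noncommutative boundary and analyse it, which is delicate even for the free quantum groups. The fusion rules, on the other hand, are usually among the first things known about a quantum group. We show in this article that in the unimodular case they can replace the boundary.

\bigskip

Let $I$ be the set of irreducible corepresentations of a unimodular discrete quantum group $\G$. The fusion rules and the dimensions define a convolution product on means over $I$. They also attach to each mean $m$ and each $v\in I$ a \emph{displacement} $\delta_m(v)\in[0,2]$, which for a classical group is $\|v\cdot m-m\|$. We call the fusion rules \emph{uniformly free} if there is a mean $m_0$ such that $\delta_{m_0*m'}(v)$ stays bounded away from $0$ when $m'$ runs over all means and $v$ over $I\setminus\{1\}$ (Definition~\ref{def_free}). Our main result is the following.

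\medskip
{\bf\noindent Theorem~\ref{thm_main}.} \emph{A unimodular discrete quantum group with uniformly free fusion rules has the PAP. In particular it is $C^*$-simple and has a unique trace.}
\medskip

For classical groups uniform freeness is equivalent to $C^*$-simplicity (Proposition~\ref{prop_groups}). For quantum groups it can hold for a reason which has no classical counterpart: a single irreducible character $\chi_v$ may have reduced norm smaller than $\dim v$.

\medskip
{\bf\noindent Corollary~\ref{cor_gap}.} \emph{Let $\G$ be unimodular. If $\sup_{v\neq 1}\|\chi_v\|/\dim v<1$, then $\G$ is $C^*$-simple and has a unique trace.}
\medskip

Since $\|\chi_v\|$ is determined by the fusion rules, the hypothesis holds as soon as some other quantum group has the same fusion rules and uniformly smaller dimensions. We deduce that every compact quantum group of Kac type which is monoidally equivalent to a $q$-deformation of a compact semisimple Lie group, of any rank and with $q\neq 1$, has a simple reduced $C^*$-algebra (Corollary~\ref{cor_Lie}). The unimodular members of the four families above are covered as well, except for $U_2^+$.

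\bigskip

We then turn to traces. It is known that they concentrate on a coideal attached to the Furstenberg boundary \cite{AS22,ASK24}. This does not say whether they are controlled by amenable quantum \emph{subgroups}, and in particular by the amenable radical defined in \cite{KKSV22}. We answer both questions. Say that a quantum subgroup is \emph{fusion-normal} if its left and right cosets in $I$ coincide. For classical groups this is just normality.\medskip
{\bf\noindent Theorem~\ref{thm_traces}.} \emph{Every unimodular discrete quantum group has an amenable, fusion-normal quantum subgroup on which all tracial states of $\Cred\G$ are supported.}

\medskip
{\bf\noindent Theorem~\ref{thm_example}.} \emph{There is a unimodular discrete quantum group $\G$ which has no non-trivial amenable normal quantum subgroup, and such that $\Cred\G$ has a non-trivial center. In particular $\G$ does not have the unique trace property.}
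\medskip

So the trace theorem of \cite{BKKO17} fails for quantum groups as stated, and becomes true once normality is read in the fusion rules. Theorem~\ref{thm_traces} also gives a general factoriality criterion (Corollary~\ref{cor_factor}).

\bigskip

Theorems~\ref{thm_main} and~\ref{thm_traces} both come from one inequality, Proposition~\ref{prop_key}. It bounds from below, in terms of $\delta_m(v)$, the variance of the Poisson transform of $v$ with respect to an idempotent state. Several ingredients have antecedents. Idempotents among central states, and the associated Furstenberg boundary of a tensor category, appear in the work of Habbestad, Hataishi and Neshveyev \cite{HHN22}. Lemma~\ref{lem_mult} is a version of the asymptotic multiplicativity of harmonic elements, studied for tensor categories by Neshveyev and Yamashita \cite{NY17}. The use of stationary states for $C^*$-simplicity is due to Hartman and Kalantar \cite{HK23}, and Lemma~\ref{lem_kesten} is an argument of Day--Kesten type, compare \cite{HI98}.

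Our results have two limits. For quantum groups we only prove that uniform freeness is sufficient. We also use unimodularity in an essential way (Remark~\ref{rem_unimodular}), and we do not decide whether $C^*$-simplicity implies the PAP in the non-unimodular case.

\bigskip

The article is organized as follows. Section~2 contains the preliminaries on unimodular discrete quantum groups, means and displacements. In Section~3 we construct idempotent states and prove the main inequality. Section~4 is devoted to the criterion for $C^*$-simplicity and to examples. In Section~5 we study traces and the amenable radical.

\section{Preliminaries}

\subsection{Unimodular discrete quantum groups}

We use the conventions of \cite{AV24}, and refer to \cite{NT13} for the general theory. Throughout, $\G$ is a \emph{unimodular} discrete quantum group. The algebras $\ell^\infty(\G)$ and $\Cred\G$ act on $H=\ell^2(\G)$, and the Haar state $h=\langle\xi_0,\,\cdot\,\xi_0\rangle$ is a faithful trace on $\Cred\G$.

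Corepresentations are finite-dimensional and unitary. We write them $v=\sum e_{ij}\otimes v_{ij}\in B(H_v)\otimes\Cred\G$, and we put $v\otimes u=v_{13}u_{23}$, $d_v=\dim H_v$, $\chi_v=\sum v_{ii}$. We denote $\tr_v$ the normalized trace of $B(H_v)$, $\End(v)$ the algebra of self-intertwiners, $I=\Irr(\G)$, and $N_{vu}^r$ the multiplicity of $r\in I$ in $v\otimes u$. By unimodularity the conjugate $\bar v=\sum e_{ij}\otimes v_{ij}^*$ is unitary, that is,
\begin{equation}\label{eq_conj}
  \sum\nolimits_l v_{kl}^*v_{k'l}=\delta_{kk'}, \qquad \sum\nolimits_k v_{ki}v_{kj}^*=\delta_{ij}.
\end{equation}
It follows that both partial traces of an element of $\End(v\otimes u)$ are intertwiners.

We have $\ell^\infty(\G)=\prod_{u\in I}B(H_u)$, with center $\ell^\infty(I)$. An element $y\in\ell^\infty(\G)$ defines an operator $y_v\in B(H_v)$ for every corepresentation $v$, naturally with respect to intertwiners. The adjoint action of $\G$ on $B(H)$ is given by
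\begin{displaymath}
  \ad_v(x)=v^*(1\otimes x)v, \qquad \ad_{v\otimes u}=(\id\otimes\ad_u)\ad_v.
\end{displaymath}
It preserves $\Cred\G$, and it restricts to the coproduct on $\ell^\infty(\G)$, so that $\ad_v(y)=(y_{v\otimes u})_{u\in I}$. The Haar weight $h_L(y)=\sum_u d_u\Tr(y_u)$ is a trace, and $(\id\otimes h_L)\ad_v(y)=h_L(y)1$. By \eqref{eq_conj}, a tracial state $\tau$ on $\Cred\G$ satisfies $(\id\otimes\tau)\ad_v(x)=\tau(x)1$.

For $Y=\sum e_{ij}\otimes Y_{ij}\in B(H_v)\otimes\ell^\infty(\G)$ we put
\begin{equation}\label{eq_E}
  \fE_v(Y)=(\tr_v\otimes\id)(vYv^*)=d_v^{-1}\sum\nolimits_{i,j}\ad_{\bar v}(Y_{ij})_{ij}\in\ell^\infty(\G).
\end{equation}
This is a ucp map. The first expression gives $\fE_v(\ad_v(y)Y)=y\,\fE_v(Y)$, and the second one gives $h_L\circ\fE_v=\tr_v\otimes h_L$. We also consider the $C^*$-algebra
\begin{displaymath}
  \fA_v=\{T\in B(H_v)\otimes\ell^\infty(\G) : T_u\in\End(v\otimes u)\text{ for all } u\in I\}.
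\end{displaymath}
We have $(\id\otimes\ad_u)\fA_v\subset\fA_{v\otimes u}$, and taking partial traces yields $(\tr_v\otimes\id)\fA_v\subset\ell^\infty(I)$.

Quantum subgroups $\H\subset\G$ correspond to subsets $\Irr(\H)\subset I$ which contain $1$ and are stable under conjugation and under taking subobjects of tensor products. The coefficients of these corepresentations generate $\Cred\H\subset\Cred\G$. Recall that $\H$ is amenable if and only if the counit is bounded on $\Cred\H$. It is called normal if $\Cred\H$ is invariant under the adjoint action.

\subsection{Means and Poisson transforms}

A \emph{mean} is a state $m$ on $\ell^\infty(I)$. We always extend it to a tracial state on $\ell^\infty(\G)$ by the formula $m(y)=m(u\mapsto\tr_u(y_u))$. Finitely supported probability measures on $I$ form a weak* dense subset of the compact convex set of means. Taking partial traces again, we have $(\id\otimes m)\fA_v\subset\End(v)$.

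Let $\omega$ be a bounded functional on $B(H)$, $\Cred\G$ or $\ell^\infty(\G)$. Its Poisson transform is the map with values in $\ell^\infty(\G)$ defined by $\fP_\omega(x)_u=(\id\otimes\omega)\ad_u(x)$. It is equivariant, meaning that $(\id\otimes\fP_\omega)\ad_v=\ad_v\fP_\omega$. For a mean $m$ we put $m*\omega=m\circ\fP_\omega$, which is weak* continuous as a function of $m$. Equivariance gives $\fP_{m*\omega}=\fP_m\fP_\omega$, hence $m'*(m*\omega)=(m'*m)*\omega$.

Consider the transition probabilities
\begin{displaymath}
  p_v(u,r)=\frac{N_{vu}^r\,d_r}{d_v\,d_u}\qquad(v,u,r\in I).
\end{displaymath}
We have $(\tr_v\otimes\tr_u)(y_{v\otimes u})=\sum_r p_v(u,r)\tr_r(y_r)$. Thus the convolution $m*m'$ of two means is again a mean, and it depends only on the fusion rules and the dimensions.

For a state $\omega$ on $B(H)$ we denote $m_\omega$ the mean obtained by restricting $\omega$ to $\ell^\infty(I)$. If $y\in\ell^\infty(I)$ then $\ad_v(y)\in\fA_v$, so that $(\tr_v\otimes\id)\ad_v(y)\in\ell^\infty(I)$. As a consequence
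\begin{equation}\label{eq_restriction}
  m_{m*\omega}=m*m_\omega.
\end{equation}

\subsection{Displacement}

\begin{defn}\label{def_free}
  The \textbf{displacement} of a mean $m$ by $v\in I$ is
  \begin{displaymath}
    \delta_m(v)=\sup_\varphi\Big|\,m\Big(u\mapsto\sum_r p_v(u,r)\varphi(u,r)\Big)-m\Big(r\mapsto\sum_u p_{\bar v}(r,u)\varphi(u,r)\Big)\Big|,
  \end{displaymath}
  where $\varphi$ runs over the functions $I\times I\to[-1,1]$. We say that the fusion rules of $\G$ are \textbf{uniformly free} if there are a mean $m_0$ and $\delta>0$ such that $\delta_{m_0*m'}(v)\geq\delta$ for all means $m'$ and all $v\in I\setminus\{1\}$.
\end{defn}

The next lemma translates this definition into operator terms.

\begin{lem}\label{lem_displacement}
  Let $m$ be a mean and $v\in I$.
  \begin{enumerate}
  \item $\delta_m(v)\leq\sup\{|(\tr_v\otimes m)(T)-m\fE_v(T)| : T\in\fA_v,\ \|T\|\leq 1\}$.
  \item For $T\in\fA_v$ and a rank one projection $e\in B(H_v)$, identified with $e\otimes 1$, we have
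    \begin{displaymath}
      (\id\otimes m)(T)\in\C 1,\qquad d_v\,m\fE_v(eT)=m\fE_v(T),\qquad d_v\,m\fE_v(T^*eT)=m\fE_v(T^*T).
    \end{displaymath}
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $f$ be a finitely supported mean. We have $f=h_L(\hat f\,\cdot\,)$, where $\hat f\in\ell^\infty(I)$ is given by $\hat f(u)=f(u)/d_u^2$. The properties of $\fE_v$ then give
  \begin{equation}\label{eq_density}
    f\fE_v(Y)=(\tr_v\otimes h_L)(\ad_v(\hat f)Y).
  \end{equation}

  1. Given $\varphi$, let $T_u$ act as the scalar $\varphi(u,r)$ on the $r$-isotypic component of $v\otimes u$. Then $T\in\fA_v$ and $\|T\|\leq 1$. The number $(\tr_v\otimes m)(T)$ is the first term in the definition of $\delta_m(v)$. By \eqref{eq_density} and Frobenius reciprocity,
  \begin{displaymath}
    f\fE_v(T)=\sum_{u,r}\frac{f(r)}{d_r^2}\,\frac{d_uN_{vu}^rd_r}{d_v}\,\varphi(u,r)=\sum_r f(r)\sum_u p_{\bar v}(r,u)\varphi(u,r).
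  \end{displaymath}
  By density, $m\fE_v(T)$ is the second term.

  2. The first assertion is Schur's lemma. For the other two we may assume by density that $m=f$. If $S\in\fA_v$ has finite support, $(\id\otimes h_L)(S)$ is an intertwiner of $v$, hence a scalar. Therefore $d_v(\tr_v\otimes h_L)(eS)=(\tr_v\otimes h_L)(S)$. Now use \eqref{eq_density} and the trace property, with $S=T\ad_v(\hat f)$ and with $S=T\ad_v(\hat f)T^*$.
\end{proof}

Small displacements force the characters to have large norms.

\begin{lem}\label{lem_kesten}
  Let $m$ be a mean and $F\subset I$ a finite subset. There is a state $\psi$ on $\Cred\G$ such that
  \begin{displaymath}
    \sum_{v\in F}\Big(1-\frac{\operatorname{Re}\psi(\chi_v)}{d_v}\Big)\leq\frac12\sum_{v\in F}\delta_m(v).
  \end{displaymath}
  In particular $\delta_m(v)\geq 2(1-\|\chi_v\|/d_v)$ for all $v\in I$.
\end{lem}

\begin{proof}
  For a finitely supported mean $f$, consider the probability measures
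  \begin{displaymath}
    a_v^f(u,r)=f(u)p_v(u,r),\qquad b_v^f(u,r)=f(r)p_{\bar v}(r,u)
  \end{displaymath}
  on $I\times I$. The vector $\xi=\sum_u f(u)^{1/2}\chi_u\xi_0$ has norm one, and
  \begin{displaymath}
    \frac{\langle\xi,\chi_v\xi\rangle}{d_v}=\sum_{u,r}\frac{N_{vu}^r}{d_v}\sqrt{f(u)f(r)}=\sum\sqrt{a_v^fb_v^f}\geq\sum\min(a_v^f,b_v^f)=1-\tfrac12\|a_v^f-b_v^f\|_1.
  \end{displaymath}
  By compactness of the state space it remains to check that $c:=\inf_f\sum_{v\in F}\|a_v^f-b_v^f\|_1$ is at most $\sum_{v\in F}\delta_m(v)$. The map $f\mapsto(a_v^f-b_v^f)_{v\in F}$ is affine. By the Hahn--Banach theorem there are thus functions $\varphi_v:I\times I\to[-1,1]$ such that $\sum_{v\in F}\langle a_v^f-b_v^f,\varphi_v\rangle\geq c$ for all $f$. Letting $f$ tend weak* to $m$ yields $\sum_{v\in F}\delta_m(v)\geq c$.
\end{proof}

\section{Idempotent states}

\subsection{Existence and multiplicativity}

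We define a product on the state space of $B(H)$ by $\omega\cdot\omega'=m_\omega*\omega'$. It is associative by \eqref{eq_restriction}, and weak* continuous in the left variable. A state $\omega$ is called \textbf{idempotent} if $\omega\cdot\omega=\omega$. In that case the mean $m=m_\omega$ satisfies
\begin{displaymath}
  m*\omega=\omega,\qquad m*m=m,\qquad\fP_m\fP_m=\fP_m.
\end{displaymath}

\begin{lem}\label{lem_existence}
  Let $\mu$ be a state on $\Cred\G$ and $m_0$ a mean. There are an idempotent state $\omega$ on $B(H)$ and means $m'$, $m''$ such that $m_\omega=m_0*m'$ and $\omega|_{\Cred\G}=m''*\mu$.
\end{lem}

\begin{proof}
  Extend $\mu$ to a state $\omega_0$ on $B(H)$. The set $L$ of all states $m*\omega_0$, with $m$ a mean, is a compact semigroup for the product above. Let $L_0$ be a minimal closed left ideal of $L$. By the Ellis--Numakura lemma, $L_0$ contains an idempotent $e$.

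  The element $a=m_0*e\in L$ satisfies $a\cdot e=a$, so it belongs to $L_0$. By minimality $L_0\cdot a=L_0$, and we can find $b\in L_0$ such that $b\cdot a=e$. Then $\omega=a\cdot b\in L$ satisfies $\omega\cdot\omega=a\cdot e\cdot b=\omega$, and $m_\omega=m_0*(m_e*m_b)$.
\end{proof}

For the rest of this section we fix an idempotent state $\omega$ and we put $m=m_\omega$. We call $T\in\fA_v$ \textbf{harmonic} if $(\id\otimes\fP_m)T=T$. Let $\fD\subset\ell^\infty(\G)$ be the linear span of the matrix entries of all harmonic elements, with $v$ running over all corepresentations. This space is self-adjoint. If $T\in\fA_v$ is harmonic then so is $(\id\otimes\ad_u)T\in\fA_{v\otimes u}$, hence the entries of $\ad_u(y)$ belong to $\fD$ for every $y\in\fD$.

The restriction of $\omega$ to $\ell^\infty(\G)$ is only known to agree with $m$ on the center. This turns out to be enough for the following lemma.

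\begin{lem}\label{lem_mult}
  For all $x\in B(H)$ and $y\in\fD$ we have
  \begin{displaymath}
    \omega(xy)=m(\fP_\omega(x)\,y),\qquad\omega(yx)=m(y\,\fP_\omega(x)).
  \end{displaymath}
\end{lem}

\begin{proof}
  The second identity follows from the first one by taking adjoints. We may assume that $y$ is an entry of a harmonic element $T\in\fA_v$. For $u\in I$ put
  \begin{displaymath}
    R_u=(\id\otimes\ad_u)(T)-T_u\otimes 1\in\fA_{v\otimes u},\qquad\rho(u)=(\tr_{v\otimes u}\otimes\omega)(R_u^*R_u).
  \end{displaymath}
  The element $(\tr_{v\otimes u}\otimes\id)(R_u^*R_u)$ lies in $\ell^\infty(I)$, so we can replace $\omega$ by $m$ in the definition of $\rho$. Harmonicity means that $(\id\otimes\id\otimes m)(\id\otimes\ad_u)(T)=T_u$. Therefore
  \begin{displaymath}
    \rho(u)=\tr_{v\otimes u}\big([(\id\otimes\fP_m)(T^*T)]_u-T_u^*T_u\big),
  \end{displaymath}
  and $m(\rho)=(\tr_v\otimes(m*m))(T^*T)-(\tr_v\otimes m)(T^*T)=0$.

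  The element $r_u=\ad_u(y)-y_u\otimes 1$ is an entry of $R_u$, so that $(\tr_u\otimes\omega)(r_u^*r_u)\leq d_v\rho(u)$. Since $\omega=m*\omega$ we have
  \begin{align*}
    \omega(xy)&=m\big(u\mapsto(\tr_u\otimes\omega)(\ad_u(x)\ad_u(y))\big)\\
    &=m(\fP_\omega(x)\,y)+m\big(u\mapsto(\tr_u\otimes\omega)(\ad_u(x)\,r_u)\big).
  \end{align*}
  By the Cauchy--Schwarz inequality the last term is bounded by $\|x\|(d_v\,m(\rho))^{1/2}=0$.
\end{proof}

\subsection{The main inequality}

For a corepresentation $v$ we denote
\begin{displaymath}
  X_v=(\id\otimes\fP_\omega)(v^*)\in B(H_v)\otimes\ell^\infty(\G),\qquad M_v=(\id\otimes\omega)(v^*)\in B(H_v).
\end{displaymath}
Since $m*\omega=\omega$, we have $M_v=(\id\otimes m)(X_v)$. The Schwarz inequality thus gives $(\id\otimes m)(X_v^*X_v)\geq M_v^*M_v$. The displacement improves this by a multiplicative factor.

\begin{prop}\label{prop_key}
  For every $v\in I$ we have
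  \begin{displaymath}
    (\id\otimes m)(X_v^*X_v)\geq\Big(1+\frac{\delta_m(v)^2}{4}\Big)M_v^*M_v.
  \end{displaymath}
\end{prop}

\begin{proof}
  Fix $c\in H_v$ and put $\kappa=\|M_vc\|$. Choose the orthonormal basis $(e_j)$ of $H_v$ so that $M_vc=\kappa e_1$. The entries of the column $v^*(c\otimes 1)$ are $x_j=\sum_k c_kv_{kj}^*$. Write
  \begin{displaymath}
    \fP_\omega(x_j)=\kappa\delta_{j1}1+V_j,\qquad\sigma^2=\sum\nolimits_j m(V_j^*V_j).
  \end{displaymath}
  We have $m(V_j)=0$, hence $\langle c,(\id\otimes m)(X_v^*X_v)c\rangle=\kappa^2+\sigma^2$. We must therefore prove that $\kappa\,\delta_m(v)\leq 2\sigma$. By the first point of Lemma~\ref{lem_displacement} it suffices to show that
  \begin{equation}\label{eq_goal}
    \kappa\,|(\tr_v\otimes m)(T)-m\fE_v(T)|\leq 2\sigma\qquad(T\in\fA_v,\ \|T\|\leq 1).
  \end{equation}

  Step 1: reduction to harmonic elements. The element $(\id\otimes\fP_m)T$ is a contraction. It belongs to $\fA_v$ because $(\id\otimes\ad_u)T\in\fA_{v\otimes u}$ and $(\id\otimes m)\fA_{v\otimes u}\subset\End(v\otimes u)$. It is harmonic because $\fP_m$ is idempotent. Moreover $m\fP_m=m$, and $\fE_v(\id\otimes\fP_m)=\fP_m\fE_v$ by \eqref{eq_E} and equivariance. Replacing $T$ by $(\id\otimes\fP_m)T$ thus leaves \eqref{eq_goal} unchanged, and we assume from now on that $T$ is harmonic.

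  Step 2: a commutation relation. Put
  \begin{displaymath}
    z_k=\sum\nolimits_j T_{1j}v_{kj}^*,\qquad y_l=\sum\nolimits_k v_{kl}z_k=\sum\nolimits_j\ad_{\bar v}(T_{1j})_{lj}.
  \end{displaymath}
  The last expression shows that $y_l\in\fD$. By \eqref{eq_conj} we have $z_k=\sum_l v_{kl}^*y_l$. Multiplying by $c_k$ and summing over $k$ we obtain
  \begin{equation}\label{eq_commutation}
    \sum\nolimits_j T_{1j}x_j=\sum\nolimits_l x_ly_l.
  \end{equation}
  Let $e=e_{11}$. From \eqref{eq_E} and \eqref{eq_conj} we get
  \begin{displaymath}
    y_1=d_v\fE_v(eT),\qquad\sum\nolimits_l y_l^*y_l=\sum\nolimits_k z_k^*z_k=d_v\fE_v(T^*eT).
  \end{displaymath}
  The second point of Lemma~\ref{lem_displacement} then yields
  \begin{equation}\label{eq_values}
    m(T_{11})=(\tr_v\otimes m)(T),\qquad m(y_1)=m\fE_v(T),\qquad\sum\nolimits_l m(y_l^*y_l)\leq 1.
  \end{equation}

  Step 3: conclusion. Apply $\omega$ to \eqref{eq_commutation}. By Lemma~\ref{lem_mult} the result can be written
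  \begin{displaymath}
    \kappa\,(m(T_{11})-m(y_1))=\sum\nolimits_l m(V_ly_l)-\sum\nolimits_j m(T_{1j}V_j).
  \end{displaymath}
  We have $\sum_j T_{1j}T_{1j}^*\leq 1$, and $m$ is a trace. Together with \eqref{eq_values} and the Cauchy--Schwarz inequality, this shows that each sum on the right has modulus at most $\sigma$. This proves \eqref{eq_goal}.
\end{proof}

\section{A criterion for $C^*$-simplicity}

\subsection{The criterion}

We now apply Proposition~\ref{prop_key} to the conjugates $\bar u\otimes w\otimes u$ of a fixed corepresentation $w$, and average over $u$.

\begin{prop}\label{prop_haar}
  Let $\omega$ be an idempotent state on $B(H)$ and $m=m_\omega$. If $\delta:=\inf_{v\neq 1}\delta_m(v)>0$, then $\omega$ restricts to $h$ on $\Cred\G$.
\end{prop}

\begin{proof}
  The matrices $X_r$ and $M_r$ are natural with respect to intertwiners. Decomposing a corepresentation $r$ into irreducibles, Proposition~\ref{prop_key} shows that
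  \begin{equation}\label{eq_reducible}
    \langle c,(\id\otimes m)(X_r^*X_r)c\rangle\geq(1+\delta^2/4)\,\|M_rc\|^2
  \end{equation}
  for every $c\in H_r$ which is orthogonal to the invariant vectors, i.e.\ such that $(\id\otimes h)(r^*)c=0$.

  Fix $w\in I\setminus\{1\}$ and $\zeta\in H_w$. Let $x_j$ be the entries of the column $w^*(\zeta\otimes 1)$, and put
  \begin{displaymath}
    y=\sum\nolimits_j\fP_\omega(x_j)^*\fP_\omega(x_j)\in\ell^\infty(\G).
  \end{displaymath}
  For $u\in I$ consider $r=\bar u\otimes w\otimes u$ and $c=d_u^{-1/2}\sum_k e_k\otimes\zeta\otimes e_k$. The vector $\sum_k e_k\otimes e_k$ is invariant for $\bar u\otimes u$, so $\bar u_{14}^*(c\otimes 1)=u_{34}(c\otimes 1)$ and
  \begin{displaymath}
    r^*(c\otimes 1)=u_{34}^*w_{24}^*u_{34}(c\otimes 1).
  \end{displaymath}
  In other words, the entries of the column $r^*(c\otimes 1)$ are the elements $d_u^{-1/2}\ad_u(x_j)_{ik}$. We apply three maps to them.

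  Applying $h$ gives $d_u^{-1/2}\delta_{ik}h(x_j)=0$, so that \eqref{eq_reducible} is available for $c$. Applying $\omega$ gives the entries of the matrices $d_u^{-1/2}\fP_\omega(x_j)_u$, hence
  \begin{displaymath}
    \|M_rc\|^2=\tr_u(y_u).
  \end{displaymath}
  Applying $\fP_\omega$ gives, by equivariance, the entries of $d_u^{-1/2}\ad_u(\fP_\omega(x_j))$, hence
  \begin{displaymath}
    \langle c,(\id\otimes m)(X_r^*X_r)c\rangle=(\tr_u\otimes m)\ad_u(y).
  \end{displaymath}
  Thus \eqref{eq_reducible} reads $(\tr_u\otimes m)\ad_u(y)\geq(1+\delta^2/4)\tr_u(y_u)$, for every $u\in I$.

  Now integrate over $u$ with respect to $m$. Since $m*m=m$ we obtain $m(y)\geq(1+\delta^2/4)\,m(y)$, so that $m(y)=0$. By the Cauchy--Schwarz inequality, $\omega(x_j)=m(\fP_\omega(x_j))=0$ for all $j$. Hence $\omega$ vanishes on the coefficients of all non-trivial irreducible corepresentations.
\end{proof}

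In the unimodular case the PAP of \cite{AV24} asks that $h(x)1$ be a norm limit of averages $(f\otimes\id)\ad(x)$, where $f$ runs over the finitely supported states of $\ell^\infty(\G)$. We obtain it with states of a special form.

\begin{thm}\label{thm_main}
  Let $\G$ be a unimodular discrete quantum group with uniformly free fusion rules. For every $x\in\Cred\G$ and $\epsilon>0$ there is a finitely supported probability measure $f$ on $I$ such that
  \begin{displaymath}
    \Big\|\sum_{u\in I}f(u)\,(\tr_u\otimes\id)\ad_u(x)-h(x)1\Big\|<\epsilon.
  \end{displaymath}
  In particular $\G$ has the PAP, $\Cred\G$ is simple, and $h$ is its only tracial state.
\end{thm}

\begin{proof}
  Let $m_0$ be as in Definition~\ref{def_free} and let $\mu$ be a state on $\Cred\G$. The idempotent state given by Lemma~\ref{lem_existence} satisfies the hypothesis of Proposition~\ref{prop_haar}. Hence there is a mean $m''$ such that $m''*\mu=h$.

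  An arbitrary $\mu\in\Cred\G^*$ is a linear combination of four states, and $m*h=h$ for every mean $m$. Treating the four states one after the other, we find a mean $m$ such that $m*\mu=\mu(1)h$. Approximating $m$ by finitely supported means, we see that no functional $\mu$ separates $h(x)1$ from the convex hull of the elements $(\tr_u\otimes\id)\ad_u(x)$, $u\in I$. The first assertion follows by the Hahn--Banach theorem.

  The maps $(\tr_u\otimes\id)\ad_u$ preserve closed two-sided ideals and tracial states. If such an ideal contains a positive element $x\neq 0$, it thus contains $h(x)1\neq 0$. If $\tau$ is a tracial state we get $\tau(x)=h(x)$ for all $x$.
\end{proof}

\begin{cor}\label{cor_gap}
  Let $\G$ be a unimodular discrete quantum group such that $\sup_{v\neq 1}\|\chi_v\|/d_v<1$. Then its fusion rules are uniformly free. In particular $\G$ is $C^*$-simple and has a unique trace.
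\end{cor}

\begin{proof}
  By Lemma~\ref{lem_kesten}, $\delta_m(v)$ is bounded below uniformly in $v\neq 1$ and in the mean $m$.
\end{proof}

\subsection{Examples}

We first check that nothing is lost in the classical case.

\begin{prop}\label{prop_groups}
  \leavevmode
  \begin{enumerate}
  \item A discrete group has uniformly free fusion rules if and only if it is $C^*$-simple.
  \item If $\G_1$ and $\G_2$ have uniformly free fusion rules, then so does $\G_1\times\G_2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  1. One implication is Theorem~\ref{thm_main}. Assume that $\Gamma$ is $C^*$-simple, so that it acts freely on its Furstenberg boundary $\partial_F\Gamma$ \cite{KK17,BKKO17}. Recall from \cite{KK17} that there are equivariant ucp maps $\iota:C(\partial_F\Gamma)\to\ell^\infty(\Gamma)$ and $P:\ell^\infty(\Gamma)\to C(\partial_F\Gamma)$, and that the identity is the only equivariant ucp map from $C(\partial_F\Gamma)$ to itself. Fix $x\in\partial_F\Gamma$ and put $m_0=\mathrm{ev}_x\circ P$. For any mean $m'$ we have $P\fP_{m'}\iota=\id$, so $m=m_0*m'$ satisfies $m\circ\iota=\mathrm{ev}_x$. For $g\neq 1$ this gives $\delta_m(g)=\|g\cdot m-m\|\geq\|\mathrm{ev}_{gx}-\mathrm{ev}_x\|=2$.

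  2. We have $I=I_1\times I_2$, and the transition probabilities are products. Taking the marginal $m^{(i)}$ of a mean on $I_i$ is therefore compatible with convolution. Test functions depending only on the $i$th coordinates show that $\delta_m(v_1,v_2)\geq\delta_{m^{(i)}}(v_i)$. It suffices to take for $m_0$ any mean whose marginals are the means given for $\G_1$ and $\G_2$.
\end{proof}

The moments of $\chi_v^*\chi_v$ with respect to the faithful state $h$ are the multiplicities of $1$ in the tensor powers of $\bar v\otimes v$. Hence $\|\chi_v\|$ depends only on the fusion rules. If $\G'$ is any discrete quantum group with the same fusion rules as $\G$, and with dimensions $d'_v$, it follows that $\|\chi_v\|\leq d'_v$. So Corollary~\ref{cor_gap} applies as soon as
\begin{equation}\label{eq_comparison}
  \inf_{v\neq 1}d_v/d'_v>1.
\end{equation}

\begin{cor}\label{cor_Lie}
  Let $K$ be a compact connected semisimple Lie group and $0<q<1$. If a compact quantum group of Kac type is monoidally equivalent to $K_q$, then its reduced $C^*$-algebra is simple and has a unique trace.
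\end{cor}

\begin{proof}
  The fusion rules are those of $K$, and the dimensions are the quantum dimensions of $K_q$. Put $t=-\log q$, and let $\rho$ be the half-sum of the positive roots. For a highest weight $\lambda$, Weyl's formula and its $q$-analogue read
  \begin{displaymath}
    d'_\lambda=\prod_{\alpha>0}\frac{(\lambda+\rho,\alpha)}{(\rho,\alpha)},\qquad d_\lambda=\prod_{\alpha>0}\frac{\sinh t(\lambda+\rho,\alpha)}{\sinh t(\rho,\alpha)}.
  \end{displaymath}
  Since $s\mapsto\sinh(s)/s$ is increasing, each root contributes a factor at least $1$ to $d_\lambda/d'_\lambda$. If $\lambda\neq 0$, there is a simple root $\alpha$ such that $(\lambda,\alpha)\geq(\alpha,\alpha)/2=(\rho,\alpha)$. This root contributes at least $\cosh t(\rho,\alpha)$, and \eqref{eq_comparison} follows.
\end{proof}

\begin{eg}
  For $K=SU(2)$ and $K=SO(3)$ the computation above applies to $O_N^+$, $N\geq 3$, and to the quantum automorphism groups of finite-dimensional $C^*$-algebras of dimension at least $5$ with their canonical trace. Compare \cite{VV07,Br13}. The corollary is not empty in higher rank: Kuperberg's description of Jaeger's Higman--Sims spin model \cite{Ku97} provides an example with $K=SO(5)$, in which the dimensions $5$ and $10$ become $22$ and $77$.
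\end{eg}

\begin{eg}
  Write $[n]_q=(q^{-n}-q^n)/(q^{-1}-q)$, so that $[n]_q/n\geq[2]_q/2$ for $n\geq 2$. The fusion rules of $U_N^+$ do not depend on $N\geq 2$, and the dimension of a non-trivial irreducible is a non-empty product of numbers $[n]_q$ with $n\geq 2$, where $[2]_q=N$ \cite{B97}. The same holds for the free wreath products $\hat\Gamma\wr_*S_N^+$, $N\geq 4$, with $[2]_q=\sqrt N$ \cite{L14}. Comparing with $q=1$ in \eqref{eq_comparison} we obtain simplicity and uniqueness of the trace for $U_N^+$, $N\geq 3$, and for $\hat\Gamma\wr_*S_N^+$, $N\geq 5$, where $\Gamma$ is any discrete group.
\end{eg}

\begin{rem}\label{rem_unimodular}
  One cannot remove unimodularity from Theorem~\ref{thm_main} by using quantum dimensions. If $q+q^{-1}=3$, the dual of $SU_q(2)$ has the same fusion rules and quantum dimensions as $\F O_3$, but it is amenable.
\end{rem}

\section{Traces and the amenable radical}

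\subsection{The support of traces}

\begin{defn}
  A quantum subgroup $\H\subset\G$ is \textbf{fusion-normal} if, for all $u$, $r\in I$, we have $r\subset v\otimes u$ for some $v\in\Irr(\H)$ if and only if $r\subset u\otimes v'$ for some $v'\in\Irr(\H)$. A state on $\Cred\G$ is \textbf{supported} on $\H$ if it vanishes on the coefficients of all $v\in I\setminus\Irr(\H)$.
\end{defn}

\begin{thm}\label{thm_traces}
  Let $\G$ be a unimodular discrete quantum group. There is an amenable, fusion-normal quantum subgroup $\H\subset\G$ on which every tracial state of $\Cred\G$ is supported.
\end{thm}

\begin{proof}
  Let $S$ be the set of $v\in I$ such that $(\id\otimes\tau)(v)\neq 0$ for some tracial state $\tau$. It contains $1$ and is stable under conjugation. Let $\H$ be the quantum subgroup generated by $S$. All tracial states are supported on $\H$.

  Take $u$, $r\in I$. By Frobenius reciprocity, we have $r\subset v\otimes u$ for some $v\in S$ if and only if some tracial state does not vanish on the coefficients of $r\otimes\bar u$. By the trace property we can replace $r\otimes\bar u$ with $\bar u\otimes r$ in this condition. It then means that $r\subset u\otimes v'$ for some $v'\in S$. By induction the same equivalence holds for subobjects of tensor products of elements of $S$, so $\H$ is fusion-normal.

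  To prove amenability, let $F\subset S$ be finite. A generic convex combination of suitable tracial states gives a single tracial state $\tau$ such that $(\id\otimes\tau)(v)\neq 0$ for all $v\in F$. We have $m''*\tau=\tau$ for every mean $m''$. By Lemma~\ref{lem_existence}, $\tau$ therefore extends to an idempotent state $\omega$ on $B(H)$. Put $m=m_\omega$. Since $\fP_\tau(x)=\tau(x)1$ for $x\in\Cred\G$, we have $X_v=M_v\otimes 1$ for all $v$. For $v\in F$ we have $M_v\neq 0$, and Proposition~\ref{prop_key} forces $\delta_m(v)=0$.

  Lemma~\ref{lem_kesten} now provides a state $\psi_F$ on $\Cred\G$ such that $\psi_F(\chi_v)=d_v$ for all $v\in F$. Let $\psi$ be a weak* cluster point of the net $(\psi_F)$, with GNS representation $\pi$ and cyclic vector $\xi$. For $v\in S$ we have $\psi(v_{ii})=1$ for all $i$. Since $v$ is unitary, this implies $\pi(v_{ij})\xi=\delta_{ij}\xi$. Hence $\psi$ agrees with the counit on the $*$-algebra generated by these coefficients, and $\H$ is amenable.
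\end{proof}

\begin{cor}\label{cor_factor}
  With $\H$ as above, the center of $\Cred\G''$ is contained in $\Cred\H''$. If $\G$ has no non-trivial amenable fusion-normal quantum subgroup, then $\Cred\G$ has a unique tracial state and $\Cred\G''$ is a factor.
\end{cor}

\begin{proof}
  If $z$ is positive and central in $\Cred\G''$, then $h(z\,\cdot\,)$ is a multiple of a tracial state. Hence $z$ is orthogonal to the coefficients of all $v\notin\Irr(\H)$. The second assertion is the case when $\H$ is trivial.
\end{proof}

\subsection{The amenable radical does not control traces}

The amenable radical of $\G$ is its largest amenable normal quantum subgroup \cite{KKSV22}. We show that it cannot replace $\H$ in Theorem~\ref{thm_traces}. The example is a direct product twisted by a bicharacter, and thus a very special case of the double crossed products of \cite{BV05}. We describe it by hand.

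Fix $N\geq 3$, and let $\fO(O_N^+)$ be the Hopf $*$-algebra generated by the self-adjoint entries of an orthogonal matrix $u=(u_{ij})$. Its irreducible corepresentations $u_n$, $n\in\N$, with $u_1=u$, have the fusion rules of $SU(2)$ \cite{B96}. In particular $u_2$ has dimension $N^2-1$, and its character has reduced norm $3$.

Let $K=A_5$, with unit $e$, and let $t\in K$ be an element of order two. Put $t_1=t$ and $t_i=e$ for $i\geq 2$. The defining relations of $\fO(O_N^+)$ are homogeneous for the grading by $\langle t\rangle\times\langle t\rangle$ in which $u_{ij}$ has degree $(t_i,t_j)$. This group acts on $C(K)$ by left and right translations. We can thus form the smash product $\fO$. It is the vector space $C(K)\otimes\fO(O_N^+)$, with the $*$-algebra structure which extends those of the two factors and satisfies
\begin{equation}\label{eq_smash}
  u_{ij}\,f=f(t_i\,\cdot\,t_j)\,u_{ij}\qquad(f\in C(K)).
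\end{equation}
The coproducts of the two factors respect this relation, because
\begin{displaymath}
  f\big((t_i\,k\,t_l)(t_l\,k'\,t_j)\big)=f(t_i\,kk'\,t_j)\qquad(k,k'\in K).
\end{displaymath}
They therefore define a coproduct on $\fO$.

The algebra $\fO$ is generated by the coefficients of $u$ and of the unitary representations of $K$. These corepresentations are unitary, and so are their conjugates. Hence $\fO$ is the Hopf $*$-algebra of a compact quantum group of Kac type. We denote $\G$ the dual unimodular discrete quantum group. As a coalgebra $\fO$ is the tensor product of its two factors, so the irreducible corepresentations are the $\pi\otimes u_n$, with $\pi\in\Irr(K)$ and $n\in\N$.

\begin{thm}\label{thm_example}
  The amenable radical of $\G$ is trivial, but $\Cred\G$ contains a non-trivial central projection. In particular $\Cred\G$ has more than one tracial state.
\end{thm}

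\begin{proof}
  The characteristic function $z\in C(K)$ of $\{e,t\}$ is invariant under left and right translation by $t$. By \eqref{eq_smash} it is a central projection, different from $0$ and $1$. Then $h(z\,\cdot\,)/h(z)$ is a tracial state different from $h$.

  Let $\H$ be a non-trivial amenable quantum subgroup. Suppose that it contains some $\pi\otimes u_n$ with $n\geq 1$. Then it contains all subobjects of $(u_n\otimes\bar\pi)\otimes(\pi\otimes u_n)$, and among them $u_2$. The counit takes the value $N^2-1>3$ on the character of $u_2$, so it is not bounded on $\Cred\H$, a contradiction. Hence $\Irr(\H)\subset\Irr(K)$. Since $K$ is simple, it follows that $\Cred\H=C(K)$.

  This subgroup is not normal. Indeed, \eqref{eq_smash} and the relation $\sum_k u_{k1}^2=1$ give
  \begin{displaymath}
    \ad_u(f)_{11}=\sum\nolimits_k u_{k1}fu_{k1}=f(t\,\cdot\,t)\,u_{11}^2+f(\,\cdot\,t)\,(1-u_{11}^2).
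  \end{displaymath}
  Since $u_{11}^2$ is not a scalar, this element lies outside $C(K)$ as soon as $f(t\,\cdot\,t)\neq f(\,\cdot\,t)$, for instance if $f$ is the characteristic function of $\{e\}$.
\end{proof}

\begin{rem}
  A faithful action on the Furstenberg boundary implies the unique trace property \cite[Theorem~5.3]{KKSV22}. So this $\G$ does not act faithfully on its Furstenberg boundary, although its amenable radical is trivial. The subgroup of Theorem~\ref{thm_traces} is here the dual of $A_5$, which is fusion-normal but not normal.
\end{rem}

\end{document}
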